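\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ldim}{\operatorname{Ldim}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{Optimal Dense Neighborhood Lemmas:\\ Covering, Clustering and Lines over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each point of a finite set $V\subseteq\mathbb{R}^N$ lies within distance 1 of a $\delta$-fraction of $V$. The Dense Neighborhood Lemma (DNL) of Bourneuf, Charbit and Thomass\'e covers $V$ by boundedly many balls of radius $1+\eps$ centered in $V$, and it has a stronger form which partitions $V$ into boundedly many clusters with error $\eta$.

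We determine both bounds. In the worst case, a covering needs $\Theta\big(\frac{d}{\delta}\log\frac1\delta\big)$ centers and a clustering needs $(1/\eta)^{\Theta(d)}$ parts. Here $d=\eps^{-1}$ for set systems and graphs, $d=\eps^{-2}$ in Euclidean space, the sphere and the Hamming cube, and $d=\eps^{-\max(2,p)}$ in $\ell_p$.

For clusterings, the upper bound comes from replacing VC-dimension by Littlestone dimension. For coverings, the new part is the lower bound, which is built from points and lines over function fields with many rational places. It also shows that nets for halfspaces with a margin need a logarithmic factor when they must be chosen among the given points. Alon, Hanneke, Moran and Waknine recently removed this factor for nets placed anywhere in space.
\end{abstract}

\section{Introduction}

Let $V$ be a finite subset of $\mathbb{R}^N$ such that every unit ball centered in $V$ contains at least $\delta|V|$ points of $V$. A maximal packing of such balls shows that $V$ is covered by $1/\delta$ balls of radius 2. Bourneuf, Charbit and Thomass\'e~\cite{BCT} discovered that any radius $1+\eps$ already gives a bound independent of $N$. Their \emph{Dense Neighborhood Lemma} (DNL) holds in many other settings, and they applied it to chromatic thresholds, tournaments and elections.

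The proof of DNL takes a uniform sample, and this costs a factor $\log(1/\delta)$ which the packing argument does not pay. For abstract range spaces such a factor is necessary~\cite{KPW}. However, the gap between the radii $1$ and $1+\eps$ is a strong restriction, and one could hope to exploit it with a more careful choice of centers. Our first result is that this is impossible: in the worst case, $\Theta\big(\frac{1}{\eps^2\delta}\log\frac1\delta\big)$ balls are needed. Our second result lowers the bound in the clustering form of DNL to its true order. We now state both in full.

\subsection{The settings}

An \emph{instance} with sensitivity $\eps$ is a finite set $V$ in which every $v$ has a \emph{small neighborhood} $B(v)$ and a \emph{large neighborhood} $B_\eps(v)\supseteq B(v)$, given by one of the rows of Table~\ref{tab}. We write $W(v)=V\setminus B_\eps(v)$. The dimension $N$ and the threshold $c$ are part of the instance, while $p\in[1,\infty)$ is fixed. In the first row, $\mF_v$ denotes the subfamily of members of $\mF$ containing $v$. Members may be repeated, so the second row is the special case where $\mF$ lists the neighborhoods of a graph.

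\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
\textbf{Setting} & $u\in B(v)$ & $u\in B_\eps(v)$ & $d$\\ \hline
Set system $\mF$ on $V$ & $\mF_u\cap\mF_v=\emptyset$ & $|\mF_u\cap\mF_v|\le\eps|\mF|$ & $\eps^{-1}$\\
Graph on $V$ & $N(u)\cap N(v)=\emptyset$ & $|N(u)\cap N(v)|\le\eps|V|$ & $\eps^{-1}$\\
$V\subseteq\ell_p^N$ & $\norm{u-v}_p\le1$ & $\norm{u-v}_p\le1+\eps$ & $\eps^{-\max(2,p)}$\\
$V\subseteq\mathbb{S}^N$ & $\langle u,v\rangle\le c$ & $\langle u,v\rangle\le c+\eps$ & $\eps^{-2}$\\
$V\subseteq\{0,1\}^N$ & $d_H(u,v)\ge cN$ & $d_H(u,v)\ge(c-\eps)N$ & $\eps^{-2}$
\end{tabular}
\caption{The five settings and the parameter $d$ governing each of them.}\label{tab}
\end{table}

An instance is \emph{$\delta$-dense} if $|B(v)|\ge\delta|V|$ for all $v$. A \emph{covering} is a subset of $V$ which meets every large neighborhood. An \emph{$\eta$-clustering} is a partition of $V$ such that $|B(u)\cap W(v)|\le\eta|V|$ whenever $u$ and $v$ are in the same part. Throughout the paper, implicit constants and the constant $\eps_0>0$ are absolute, except in $\ell_p$ where they depend on $p$.

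\subsection{Covering}

\begin{theorem}\label{thm:cover}
Let $0<\eps\le\eps_0$ and $0<\delta\le1/2$. In each setting of Table~\ref{tab}, every $\delta$-dense instance has a covering of size $O\big(\frac d\delta\log\frac1\delta\big)$, and some $\delta$-dense instance has no covering of size less than $\Omega\big(\frac d\delta\log\frac1\delta\big)$.
\end{theorem}

The upper bound is essentially known. It is in~\cite{BCT} for set systems, graphs, the sphere and the cube. In $\ell_p$ it is due to Ivanov, Jung and Nasz\'odi~\cite{IJN}, up to a dependence on the diameter of $V$ which is easy to remove. Our contribution is the lower bound.

The closest work is by Alon, Hanneke, Moran and Waknine~\cite{AHMW}. For nets for balls with a margin, they prove lower bounds linear in $1/\delta$ and point out that a logarithmic gap remains. For halfspaces in the Euclidean unit ball, they construct nets of size $O(1/(\eps^2\delta))$ whose points may lie anywhere in space. Our construction shows that this freedom is essential.

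\begin{corollary}\label{cor:half}
For $0<\eps\le\eps_0$ and $0<\delta\le1/2$, there is a finite subset $V$ of a Euclidean unit ball with the following property. If $X\subseteq V$ is at distance at most $\eps$ from every halfspace containing at least $\delta|V|$ points of $V$, then $|X|=\Omega\big(\frac1{\eps^2\delta}\log\frac1\delta\big)$.
\end{corollary}

The construction rests on two recent ideas. Hoshen and Samotij~\cite{HS} showed that a random half of a regular linear hypergraph of large degree has no small net, and deduced the optimal lower bound for nets for lines in the plane. Goh and Hatami~\cite{GH} showed that incidence between points and lines over suitable number fields can be tested with a constant amount of randomized communication. We use a function field analogue of their arrangement. In it, incidence is tested by evaluating at a random place, and the test never rejects an incident pair. This is exactly what a representation by disjoint sets requires. A product of many such arrangements then supplies the factor $d$.

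\subsection{Clustering}

\begin{theorem}\label{thm:cluster}
Let $0<\eps\le\eps_0$ and $0<\eta\le1/100$. In each setting of Table~\ref{tab}, every instance has an $\eta$-clustering with $(1/\eta)^{O(d)}$ parts, and some instance has no $\eta$-clustering with fewer than $(1/\eta)^{\Omega(d)}$ parts.
\end{theorem}

The bound obtained in~\cite{BCT} is $2^{\mathrm{poly}(1/\eps,1/\eta)}$, together with a lower bound $2^{\Omega(\eps^{-2})}$ in the cube for a fixed $\eta$. The covering theorem of~\cite{AHMW} for partial concept classes of VC-dimension $d$ improves the upper bound to $(1/\eta)^{O(d\log(1/\eta))}$. That theorem is optimal, so VC-dimension alone cannot give Theorem~\ref{thm:cluster}. We keep the plan of~\cite{AHMW}, which is to find a fractional cover and round it with a net, but we obtain the fractional cover from an online learning rule.

In particular, taking $\eta=\eps$, the optimal number of clusters of a set system is $2^{\Theta(\eps^{-1}\log(1/\eps))}$. It is shown in~\cite{BCT} that in a $(1/4+\eps)n$-regular triangle-free graph on $n$ vertices, the parts of an $\eps/2$-clustering with sensitivity $\eps/2$ are independent sets. These graphs therefore have chromatic number $2^{O(\eps^{-1}\log(1/\eps))}$.

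\subsection*{Organisation of the paper}

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:cluster} proves a clustering theorem for tri-hypergraphs of bounded Littlestone dimension, and Section~\ref{sec:ldim} bounds this dimension in our five settings. The arrangements of points and lines are built in Section~\ref{sec:lines}. In Section~\ref{sec:opt} we turn them into instances and prove the results above.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Tri-hypergraphs.}
As in~\cite{BCT}, a \emph{tri-hypergraph} $H=(V,\mE)$ is a finite family $\mE$ of partitions $e=(B_e,R_e,W_e)$ of a finite set $V$ into a black, a red and a white part. It is the same object as a partial concept class~\cite{AHHM}. A \emph{transversal} is a set meeting $B_e\cup R_e$ for every $e$. An instance defines the tri-hypergraph with tri-edges $(B(v),B_\eps(v)\setminus B(v),W(v))$ for $v\in V$, and its transversals are the coverings of the instance.

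\paragraph{Dimensions.}
A set is \emph{shattered} if each of its black and white colorings agrees with some tri-edge. The \emph{VC-dimension} is the maximum size of a shattered set. A \emph{shattered tree} of depth $L$ assigns to every $\sigma\in\{-1,1\}^L$ a sequence $x_1,\dots,x_L$ of vertices, where $x_t$ depends only on $\sigma_1,\dots,\sigma_{t-1}$, and a tri-edge in which $x_t$ is black if $\sigma_t=-1$ and white if $\sigma_t=1$. The \emph{Littlestone dimension} $\Ldim(\mE)$ is the maximum depth of a shattered tree~\cite{Lit,AHHM}, with $\Ldim(\emptyset)=-1$. It is at least the VC-dimension.

\paragraph{Nets.}
We use the net theorem of~\cite{BCT} in its weighted form.

\begin{theorem}[\cite{BCT}]\label{thm:net}
Let $H=(V,\mE)$ have VC-dimension at most $D$, where $D\ge1$, and let $0<\delta\le1/2$. If some probability distribution on $V$ gives mass at least $\delta$ to every $B_e$, then $H$ has a transversal of size $O\big(\frac D\delta\log\frac1\delta\big)$.
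\end{theorem}

\section{Clustering in bounded Littlestone dimension}\label{sec:cluster}

In this section we prove the general statement behind the upper bound of Theorem~\ref{thm:cluster}.

\begin{theorem}\label{thm:ldimcluster}
Let $H=(V,\mE)$ satisfy $\Ldim(\mE)\le L$ for an integer $L\ge1$, and let $0<\eta\le1/2$. Then $\mE$ can be partitioned into $(1/\eta)^{O(L)}$ classes so that $|B_e\cap W_{e'}|\le\eta|V|$ whenever $e$ and $e'$ are in the same class.
\end{theorem}

Write $n=|V|$. For $F\subseteq V$, the \emph{errors} of $F$ on $e$ are the vertices of $(B_e\setminus F)\cup(W_e\cap F)$, and $\err_e(F)$ is their number. We first run Littlestone's optimal algorithm~\cite{Lit} on randomly guessed examples.

\begin{lemma}\label{lem:frac}
There is a random set $F\subseteq V$ such that, for every $e\in\mE$, we have $\err_e(F)\le\eta n/4$ with probability at least $\beta=(\eta/8)^L/(L+1)$.
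\end{lemma}

\begin{proof}
Given $\mE'\subseteq\mE$ and $x\in V$, consider the tri-edges of $\mE'$ in which $x$ is black, and those in which $x$ is white. If $\mE'\neq\emptyset$, at most one of these two families has dimension $\Ldim(\mE')$, since otherwise we could build a deeper tree with root $x$. Let $F(\mE')$ be the set of those $x$ for which the black family has dimension $\Ldim(\mE')$. Thus, if $e\in\mE'$ and $x$ is an error of $F(\mE')$ on $e$, then keeping only the tri-edges that agree with $e$ on $x$ lowers the dimension.

Draw $L$ independent uniform pairs from $V\times\{\text{black},\text{white}\}$, and let $\mE_j$ consist of the tri-edges that agree with the first $j$ pairs. Output $F=F(\mE_j)$ for an independent uniform $j\in\{0,\dots,L\}$.

Fix $e$. Call step $i$ \emph{corrective} if the $i$-th pair is an error of $F(\mE_{i-1})$ on $e$, together with its color in $e$. If $\err_e(F(\mE_{i-1}))>\eta n/4$, this has conditional probability more than $\eta/8$. If the first $i$ steps are corrective, then $e\in\mE_i$ and $\Ldim(\mE_i)\le L-i$. In particular no error is left after $L$ corrective steps, because a nonempty family has nonnegative dimension. So with probability at least $(\eta/8)^L$, one of the $L+1$ sets $F(\mE_j)$ has at most $\eta n/4$ errors on $e$.
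\end{proof}

The rounding step follows~\cite{AHMW}.

\begin{proof}[Proof of Theorem~\ref{thm:ldimcluster}]
Define a tri-hypergraph $H'$ whose vertices are the subsets of $V$. For each $e\in\mE$ it has a tri-edge in which $F$ is black if $\err_e(F)\le\eta n/4$ and white if $\err_e(F)>\eta n/2$.

Suppose that $H'$ shatters $F_1,F_1',\dots,F_m,F_m'$. By the second moment of a sum of random signs, there are $\sigma_1,\dots,\sigma_m\in\{-1,1\}$ such that $f=\sum_j\sigma_j(\one_{F_j}-\one_{F_j'})$ satisfies $\norm f_1\le n\sqrt m$. By shattering, some $e$ satisfies $\sigma_j(\err_e(F_j)-\err_e(F_j'))>\eta n/4$ for all $j$. Since $\err_e(F)=|B_e|+\langle\one_{W_e}-\one_{B_e},\one_F\rangle$, summing over $j$ gives
\[
m\eta n/4<\langle\one_{W_e}-\one_{B_e},f\rangle\le n\sqrt m.
\]
Hence $H'$ has VC-dimension $O(\eta^{-2})$.

By Lemma~\ref{lem:frac} and Theorem~\ref{thm:net}, $H'$ has a transversal of size $O(\eta^{-2}\beta^{-1}\log\beta^{-1})=(1/\eta)^{O(L)}$. Assign to each $e$ a member $F$ of this transversal with $\err_e(F)\le\eta n/2$. If $e$ and $e'$ receive the same $F$, then $|B_e\cap W_{e'}|\le|B_e\setminus F|+|W_{e'}\cap F|\le\eta n$.
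\end{proof}

\section{Instances have bounded Littlestone dimension}\label{sec:ldim}

The VC-dimension of an instance is known to be $O(d)$~\cite{BCT,IJN}. We need the same estimate for trees.

\begin{proposition}\label{prop:ldim}
For $0<\eps\le1$, every instance has Littlestone dimension $O(d)$.
\end{proposition}

For set systems we follow a single branch of the tree. In the other settings we average over a uniformly random branch $\sigma$, as is usual in online learning~\cite{RST}.

\subsection{Set systems and inner products}

\begin{lemma}
An instance given by a set system has Littlestone dimension less than $1/\eps$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_L$ be the all-black branch of a shattered tree. For each $t$ there is $v$ with $x_1,\dots,x_{t-1}\in B(v)$ and $x_t\in W(v)$. So more than $\eps|\mF|$ members of $\mF$ contain $x_t$ and $v$, and none of them contains an earlier $x_i$. These $L$ subfamilies of $\mF$ are pairwise disjoint.
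\end{proof}

\begin{lemma}
An instance in the sphere, in the cube, or in $\ell_p$ with $p\le2$ has Littlestone dimension $O(\eps^{-2})$.
\end{lemma}

\begin{proof}
We claim that there are unit vectors $\phi(v)$ in a Hilbert space and a real $s$ such that $\langle\phi(u),\phi(v)\rangle-s$ has absolute value at least $\gamma=\eps/12$ for all $u\in B(v)\cup W(v)$, with one fixed sign on the sets $B(v)$ and the opposite sign on the sets $W(v)$. On the sphere, take the identity. In the cube, replace $0$ and $1$ by $\pm1/\sqrt N$. In $\ell_p$ with $p\le 2$, the kernel $\exp(-\norm{u-v}_p^p)$ is positive semidefinite by Schoenberg's theorem~\cite{Sch}. It is at least $e^{-1}$ when $u\in B(v)$ and at most $e^{-1-\eps}\le e^{-1}-2\gamma$ when $u\in W(v)$.

Take a shattered tree of depth $L$, and let $v$ be the element realizing a random branch $\sigma$. For a fixed choice of sign, $L\gamma\le\pm\sum_t\sigma_t(\langle\phi(x_t),\phi(v)\rangle-s)$. Taking expectations gives $L\gamma\le\E\norm{\sum_t\sigma_t\phi(x_t)}\le\sqrt L$, as the terms $\sigma_t\phi(x_t)$ are orthogonal martingale differences.
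\end{proof}

\subsection{Balls in \texorpdfstring{$\ell_p$ for $p>2$}{lp for p>2}}

As in the VC-dimension bound of~\cite{IJN}, we expand the $p$-th power of the distance. We use the following consequence of Burkholder's inequality~\cite{Bur}. For $r>1$ and real martingale differences $D_1,\dots,D_L$,
\begin{equation}\label{eq:burk}
\E\Big|\sum_tD_t\Big|^r\le C_r\,L^{\max(0,\,r/2-1)}\sum_t\E|D_t|^r .
\end{equation}

\begin{lemma}
For $p>2$, an instance in $\ell_p$ has Littlestone dimension $O(\eps^{-p})$.
\end{lemma}

\begin{proof}
Take a shattered tree of depth $L+1$, translate its root to the origin, and keep the subtree in which the root is black. A branch $\sigma$ of this subtree is realized by a center $v=v(\sigma)$ with $\norm v_p\le1$. Every vertex of the subtree is black for some such center, so $\norm{x_t}_p\le2$. Moreover,
\begin{equation}\label{eq:gap}
L\eps/2\le\sum_t\sigma_t\big(\norm{x_t-v}_p^p-1-\eps/2\big).
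\end{equation}

Let $\psi$ be the derivative of $s\mapsto|s|^p$, and put $h(a,s)=\psi(a-s)-\psi(a)+\psi(s)$. Differentiating in $b$ shows that
\[
|a-b|^p=|a|^p+|b|^p-\psi(a)b-\int_0^bh(a,s)\,ds,
\]
and the mean value theorem gives $|h(a,s)|=O\big(\min(|a|,|s|)\max(|a|,|s|)^{p-2}\big)$. Substitute this identity in each coordinate of~\eqref{eq:gap} and take expectations. The terms not involving $v$ have mean zero. With $p'=p/(p-1)$, we obtain
\begin{equation}\label{eq:three}
L\eps/2\le\E\Big|\sum_t\sigma_t\Big|+\E\Big\|\sum_t\sigma_t\psi(x_t)\Big\|_{p'}+\E\sum_j\int_{I_j}|M_j(s)|\,ds,
\end{equation}
where $\psi$ acts coordinatewise, $I_j$ is the segment between $0$ and $v_j$, and $M_j(s)=\sum_t\sigma_th(x_{t,j},s)$.

The first term is at most $\sqrt L$. The second is $O(L^{1/p'})$, by~\eqref{eq:burk} applied in each coordinate with $r=p'$. For the third, write $M_j=M_j'+M_j''$, where $M_j'(s)$ collects the terms with $|s|\le|x_{t,j}|$. Both parts are martingale sums. Since $\sum_j\int_{I_j}|s|^{p-1}ds\le1$, H\"older's inequality gives, for any $r>1$ and any functions $G_j$,
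\[
\sum_j\int_{I_j}|G_j(s)|\,ds\le\Big(\sum_j\int_{\mathbb R}|G_j(s)|^r|s|^{-(p-1)(r-1)}ds\Big)^{1/r}.
\]
We apply this to $M'_j$ with $r=p'$ and to $M''_j$ with $r=p+1$. The relevant integrals are
\[
\int_{|s|\le|a|}\big(|s||a|^{p-2}\big)^{p'}\frac{ds}{|s|}=\frac2{p'}|a|^p
\qquad\text{and}\qquad
\int_{|s|>|a|}\big(|a||s|^{p-2}\big)^{p+1}\frac{ds}{|s|^{p(p-1)}}=2|a|^p .
\]
As $\sum_j|x_{t,j}|^p\le2^p$, Jensen's inequality and~\eqref{eq:burk} bound the two contributions by $O(L^{1/p'})$ and $O(\sqrt L)$ respectively. Now~\eqref{eq:three} reads $L\eps=O(L^{1/p'})$, that is, $L=O(\eps^{-p})$.
\end{proof}

Together, the three lemmas prove Proposition~\ref{prop:ldim}.

\section{Points and lines without small transversals}\label{sec:lines}

Set $q=256$ and $\F=\F_q$. An \emph{arrangement} is a finite set $X$ of points with a nonempty family $\mL$ of nonempty subsets of $X$, called lines. Its \emph{density} is $\min_{\ell\in\mL}|\ell|/|X|$, and $\tau$ denotes the minimum size of a set of points meeting all lines.

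An \emph{encoding} of the arrangement consists of a nonempty finite set $\Pi$ and, for each $\pi\in\Pi$, of points $x_\pi\in\F^2$ for $x\in X$ and non-vertical affine lines $\ell_\pi\subseteq\F^2$ for $\ell\in\mL$, such that:
\begin{itemize}
\item if $x\in\ell$, then $x_\pi\in\ell_\pi$ for all $\pi\in\Pi$;
\item if $x\notin\ell$, then $x_\pi\in\ell_\pi$ for at most half of the $\pi\in\Pi$.
\end{itemize}
The \emph{trivial} arrangement, with one point and one line, clearly has an encoding. The aim of this section is the following.

\begin{proposition}\label{prop:arr}
For every $0<\delta\le1$, there is an encoded arrangement of density at least $\delta$ with $\tau=\Omega\big(\frac1\delta\log\frac2\delta\big)$.
\end{proposition}

\subsection{Two tools}

\begin{lemma}\label{lem:union}
If an arrangement has an encoding, then so does the disjoint union of $J$ copies of it, for every $J\ge 1$.
\end{lemma}

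\begin{proof}
Use the index set $\Pi\times\F^J$. At $(\pi,s)$, translate the points $x_\pi$ and the lines $\ell_\pi$ of the $j$-th copy by $(0,s_j)$. Incidences inside a copy do not change. Since $\ell_\pi$ is not vertical, a point and a line from different copies are incident for exactly a $1/q$-fraction of the indices.
\end{proof}

The second tool is a special case of the main theorem of Hoshen and Samotij~\cite{HS}. We include their argument, which is shorter in this case. A hypergraph is \emph{linear} if distinct edges share at most one vertex.

\begin{lemma}[\cite{HS}]\label{lem:HS}
Let $n$ be large enough, and consider a linear $r$-uniform $\Delta$-regular hypergraph on $n$ vertices with $2^{-r}\Delta\ge8\ln n$. There is a set $R$ of vertices such that every $S\subseteq R$ of size at most $n/4000$ is disjoint from some edge $f$ with $|f\cap R|\ge r/4$.
\end{lemma}

\begin{proof}
Put each vertex in $R$ independently with probability $1/2$. Call a set $S$ \emph{good} if there is a nonempty family $G$ of edges, all disjoint from $S$, whose maximum degree is at most $16r|G|/n$. Subsets of good sets are good.

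We first check that $R$ is good with high probability. For a vertex $x$, the number of edges $f\ni x$ such that $f\setminus\{x\}$ avoids $R$ is binomial by linearity, with mean $\mu=2^{1-r}\Delta\ge16\ln n$. By Chernoff's bound it lies in $[\mu/2,2\mu]$ except with probability $2e^{-\mu/8}\le2n^{-2}$. So with high probability this holds for all $x$, and also $|R|\le3n/4$. The edges avoiding $R$ then have degree sum at least $\mu n/8$ and maximum degree at most $2\mu$, as required.

Now fix a good set $S$ and a family $G$ witnessing it, without reference to $R$. The variable
\[
Y=\sum_{f\in G}|f\cap R|=\sum_{x\in R}\deg_G(x)
\]
has mean $r|G|/2$, and $\sum_x\deg_G(x)^2\le16(r|G|)^2/n$. By Hoeffding's inequality, $Y\le r|G|/4$ has probability at most $e^{-n/128}$. There are at most $(4000e)^{n/4000}\le e^{n/256}$ sets of size at most $n/4000$. So with high probability, every good set of that size avoids an edge with at least $r/4$ vertices in $R$. When $R$ is good, this applies to all such subsets of $R$.
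\end{proof}

\subsection{A grid over a function field}

We need the tower of Garcia and Stichtenoth~\cite{GS}. For every $i\ge1$, with $g=16^i$, it provides a function field $K$ with full constant field $\F_{256}$, genus at most $g$, and at least $15g+1$ rational places. Fix one rational place $\infty$ and a set $\Pi$ of $15g$ other ones. Let $K_m$ be the $\F$-vector space of functions whose only possible pole is at $\infty$, of order at most $m$. We use the following standard facts~\cite{Sti}:
\begin{itemize}
\item $m+1-g\le\dim K_m\le m+1$;
\item the product of two elements of $K_m$ lies in $K_{2m}$;
\item a nonzero element of $K_m$ vanishes at no more than $m$ places of $\Pi$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:arr}]
Choose $C\subseteq K_{2g}$ with $|C|=g$. Consider the hypergraph on $C\times K_{4g}$ whose edges are
\[
f_{s,t}=\{(a,sa+t):a\in C\},\qquad s\in K_{2g},\ t\in K_{4g}.
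\]
It is $g$-uniform, and it is linear because $K$ is a field. A vertex lies on exactly one edge of each slope $s$, so the hypergraph is regular of degree $|K_{2g}|\ge256^g$. It has $n=g|K_{4g}|\le g\cdot256^{4g+1}$ vertices. Hence Lemma~\ref{lem:HS} applies for all $i\ge i_0$, where $i_0$ is an absolute constant.

Let $X$ be the resulting set $R$, and take as lines the sets $f_{s,t}\cap X$ of size at least $g/4$. There is at least one line, as the lemma applies to $S=\emptyset$. This arrangement has density at least $\delta_i=1/(4|K_{4g}|)$, and
\[
\tau>\frac n{4000}=\frac g{16000\,\delta_i}.
\]
At the place $\pi$, encode the point $(a,b)$ by $(a(\pi),b(\pi))$, and the line $f_{s,t}\cap X$ by the line of $\F^2$ with slope $s(\pi)$ and intercept $t(\pi)$. They are incident exactly when $b-sa-t$ vanishes at $\pi$. This function lies in $K_{4g}$, so it is zero or vanishes at no more than $4g$ of the $15g$ places. We thus have an encoding.

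It remains to reach every $\delta$. If $\delta>\delta_{i_0}$, the trivial arrangement suffices. Otherwise let $i$ be the largest index with $\delta_i\ge\delta$. Then $\delta>\delta_{i+1}\ge256^{-64g-1}/4$, so $g=\Omega(\log(2/\delta))$. By Lemma~\ref{lem:union}, the disjoint union of $\lfloor\delta_i/\delta\rfloor$ copies has an encoding. Its density is at least $\delta$, and it satisfies $\tau\ge g/(32000\,\delta)$.
\end{proof}

\section{Optimal Dense Neighborhood Lemmas}\label{sec:opt}

We now combine $\Theta(d)$ copies of an encoded arrangement and represent the result in each setting. The same representation serves for coverings and for clusterings. Only the arrangement changes.

\subsection{Points and tests}\label{sec:tests}

Fix an encoded arrangement $(X,\mL)$ and an integer $k\ge1$. The set of \emph{points} is now $Z=[4k]\times X$, and the sets $\{i\}\times X$ are its \emph{blocks}. A \emph{test} $\theta$ consists of a set $I\subseteq[4k]$ of size $3k$ and a line $\ell_i\in\mL$ for each $i\in I$. We write $Z_\theta=\{(i,x):i\in I,\ x\in\ell_i\}$.

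\begin{lemma}\label{lem:product}
If $(X,\mL)$ has density at least $\delta$, then $|Z_\theta|\ge\frac34\delta|Z|$ for every test. Every subset of $Z$ meeting all the sets $Z_\theta$ has size at least $k\tau$.
\end{lemma}

\begin{proof}
The first claim is clear. A set of size less than $k\tau$ has fewer than $\tau$ points in at least $3k$ of the blocks. It misses a line in each of these blocks, hence it misses some $Z_\theta$.
\end{proof}

Let $\Omega=[4k]\times\Pi\times\F^2$. To a point $z=(i,x)$ and a test $\theta$ we associate the subsets
\[
A_z=\{(i,\pi,x_\pi):\pi\in\Pi\},\qquad H_\theta=\{(j,\pi,y):j\in I,\ \pi\in\Pi,\ y\in(\ell_j)_\pi\}
\]
of $\Omega$. Then $|A_z|=|\Pi|$, $|H_\theta|=3kq|\Pi|$ and $|\Omega|=4kq^2|\Pi|$. By the definition of an encoding, the ratio $\varphi(z,\theta)=|A_z\cap H_\theta|/|A_z|$ satisfies
\begin{equation}\label{eq:phi}
\varphi(z,\theta)=1\ \text{ if }z\in Z_\theta,\qquad\varphi(z,\theta)\le1/2\ \text{ otherwise.}
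\end{equation}

\subsection{Realizations}

A \emph{realization} is an instance $V$, some of whose elements are designated as copies of points or of tests, with the following properties.
\begin{enumerate}
\item[(R1)] All points have the same number of copies, and these make up at least $9/10$ of $V$. Every test has at least $|Z|$ copies.
\item[(R2)] If $v$ is a copy of $\theta$, then $B(v)$ contains all copies of the points of $Z_\theta$, and $B_\eps(v)$ contains nothing else, except possibly $v$.
\item[(R3)] If $v$ is not a copy of a test, then $|B(v)|\ge|V|/2$.
\end{enumerate}

\begin{proposition}\label{prop:real}
In each setting there is a constant $c_0>0$ such that, for every encoded arrangement and every integer $1\le k\le c_0d$, there is a realization with sensitivity $\eps$.
\end{proposition}

\begin{proof}
\emph{Graphs and set systems.} It suffices to build a graph. Take $n$ large and suitably divisible. The vertices are $9n/10$ copies of points, $n/30$ copies of tests and $n/30$ copies of elements of $\Omega$, evenly distributed in each case, together with four sets $Y_1,\dots,Y_4$ of size $n/120$. Split $\Omega$ into quarters $\Omega_1,\dots,\Omega_4$, each corresponding to $k$ blocks. The edges are as follows:
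\begin{itemize}
\item each copy of $z$ is joined to the copies of the elements of $A_z$;
\item each copy of $\theta$ is joined to the copies of the elements of $\Omega\setminus H_\theta$, and to all of $Y_1,\dots,Y_4$;
\item each vertex of $Y_j$ is joined to the copies of the elements of $\Omega_j$.
\end{itemize}

Let $v$ be a copy of $\theta$. By~\eqref{eq:phi}, it has no common neighbor with a copy of $z$ if $z\in Z_\theta$, and at least $n/(240kq^2)$ otherwise. It shares a whole set $Y_j$ with any copy of a test or of an element of $\Omega$. With a vertex of $Y_j$ it shares the copies of $\Omega_j\setminus H_\theta$, and there are at least $(1-1/q)n/120$ of them. So (R2) holds if $k<1/(240q^2\eps)$.

Any other vertex has all its neighbors of type $\Omega$ in a single quarter. It therefore has no common neighbor with the copies of the points from the other three quarters. These form a fraction $\frac34\cdot\frac9{10}>\frac12$ of $V$, which gives (R3).

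\medskip
In the geometric settings, $V$ consists of $|Z|$ copies of each test and of enough copies of each point to satisfy (R1). We will arrange that all the inequalities required by (R2) and (R3) are strict. Coinciding copies can then be separated by a small perturbation.

\medskip
\emph{The spaces $\ell_p$.} Consider the unit vectors $a_z=|A_z|^{-1/p}\one_{A_z}$ and $h_\theta=|H_\theta|^{-1/p}\one_{H_\theta}$, and let $t=(3kq)^{-1/p}$. Summing over $A_z\cap H_\theta$, $A_z\setminus H_\theta$ and $H_\theta\setminus A_z$ gives
\[
\norm{a_z-h_\theta}_p^p=2-\kappa\,\varphi(z,\theta),\qquad\text{where }\kappa=1+t^p-(1-t)^p\in[t,2].
\]
Place the copies of $z$ at $a_z$. Place each copy of $\theta$ at $h_\theta$, and give it a private extra coordinate equal to $3^{1/p}$. The $p$-th powers of the distances are:
\begin{itemize}
\item at most $2$ between copies of points;
\item exactly $5-\kappa$ between copies of $\theta$ and of $z\in Z_\theta$;
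\item at least $5-\kappa/2$ between copies of $\theta$ and of $z\notin Z_\theta$;
\item at least $6$ between distinct copies of tests.
\end{itemize}
Now $\big(\frac{5-\kappa/2}{5-\kappa}\big)^{1/p}\ge(1+t/10)^{1/p}\ge1+t/(20p)$. If $\eps<t/(20p)$, we can therefore rescale so that the first two kinds of distances are less than 1 and the last two exceed $1+\eps$. This gives a realization for $k<(20p\eps)^{-p}/(3q)$, and settles the case $p\ge2$.

For $p<2$, start from the Euclidean realization. Multiply it by a matrix with $N$ rows and independent standard Gaussian entries, and normalize. By the law of large numbers, the $\ell_p$ distances converge to the Euclidean ones as $N\to\infty$. The strict inequalities thus persist for large $N$.

\medskip
\emph{The sphere.} Use the vectors $a_z$ and $h_\theta$ for $p=2$, so that $\langle a_z,h_\theta\rangle=t\,\varphi(z,\theta)$ with $t=(3kq)^{-1/2}$. In four new dimensions, take unit vectors $e_1,\dots,e_4$ with pairwise inner products $-1/3$, and a unit vector $e_0$ orthogonal to them. Spread the copies of $z$ evenly over the four vectors $(a_z,e_j)/\sqrt2$. Place the copies of $\theta$ at $(-h_\theta,e_0)/\sqrt2$.

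A copy of $\theta$ has inner product $-t/2$ with the copies of $z\in Z_\theta$, at least $-t/4$ with the copies of other points, and at least $1/2$ with the copies of tests. Two copies of points with different blocks and different vectors $e_j$ have inner product $-1/6<-t/2$. Each copy of a point is in this relation with a fraction at least $\frac9{16}\cdot\frac9{10}>\frac12$ of $V$. So the threshold $c=-3t/8$ gives a realization whenever $\eps<t/8$, that is, for $k<1/(192q\eps^2)$.

\medskip
\emph{The cube.} Take a spherical realization with sensitivity $\pi\eps$, threshold $c$, strict inequalities and distinct vectors. As in~\cite{GW,BCT}, draw $N$ random hyperplanes through the origin and record on which side of each one a vector lies. The normalized Hamming distance between the words of $u$ and $v$ converges almost surely to $\arccos\langle u,v\rangle/\pi$. Since $\arccos(c)-\arccos(c+\pi\eps)\ge\pi\eps$, for large $N$ the words form a realization with threshold $\arccos(c)/\pi$ and sensitivity $\eps$.
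\end{proof}

\subsection{Proofs of the main results}

In the lower bounds we take $k=\lfloor c_0d\rfloor$, and we choose $\eps_0\le 1$ so that $k\ge1$ for $\eps\le\eps_0$. Thus $k=\Omega(d)$.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The upper bound follows from Proposition~\ref{prop:ldim} and Theorem~\ref{thm:net}, applied to the uniform distribution.

For the lower bound, take the arrangement given by Proposition~\ref{prop:arr} for the density $2\delta$, and a realization $V$ of it. By Lemma~\ref{lem:product}, (R1) and (R2), a copy $v$ of a test satisfies $|B(v)|\ge\frac9{10}\cdot\frac34\cdot2\delta|V|\ge\delta|V|$. Together with (R3), this shows that $V$ is $\delta$-dense.

Suppose that $V$ has a covering $T$ of size less than $k\tau$. Since $k\tau\le|Z|$, every test $\theta$ has a copy $v\notin T$. As $T$ meets $B_\eps(v)$, it contains a copy of a point of $Z_\theta$ by (R2). The points having a copy in $T$ then meet every $Z_\theta$, which contradicts Lemma~\ref{lem:product}. So every covering has size at least $k\tau=\Omega\big(\frac d\delta\log\frac1\delta\big)$.
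\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:half}]
Use the same arrangement, and let $V$ consist of the Euclidean unit vectors $a_z$, slightly perturbed inside the ball if some of them coincide. Choose $k=\Omega(\eps^{-2})$ such that $t=(3kq)^{-1/2}>4\eps$. By~\eqref{eq:phi}, the halfspace $\{y:\langle y,h_\theta\rangle\ge3t/4\}$ contains the vectors of $Z_\theta$, and is at distance more than $\eps$ from all the others. Lemma~\ref{lem:product} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
The upper bound follows from Proposition~\ref{prop:ldim} and Theorem~\ref{thm:ldimcluster}.

For the lower bound, let $r=\lfloor1/(10\eta)\rfloor\ge10$. The disjoint union of $r$ trivial arrangements has an encoding by Lemma~\ref{lem:union}. Let $V$ be a realization of it. The tests with $I=[3k]$ correspond to the words of $[r]^{3k}$, and we select one copy of each.

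If two such words differ in at least $k$ positions, then their tests satisfy $|Z_\theta\setminus Z_{\theta'}|\ge k=|Z|/(4r)$. By (R1) and (R2), the selected copies $v,v'$ satisfy
\[
|B(v)\cap W(v')|\ge\frac9{10}\cdot\frac{|V|}{4r}>\eta|V|.
\]
Hence the words represented in one part of an $\eta$-clustering pairwise differ in fewer than $k$ positions, and there are at most $2^{3k}r^k$ of them. The number of parts is at least $(r^2/8)^k\ge r^k\ge(1/\eta)^{k/3}$.
\end{proof}

Our lower bounds for coverings use the requirement that the centers belong to $V$. We do not know whether the factor $\log(1/\delta)$ is still needed for balls whose centers may lie anywhere in the ambient space. In particular, the logarithmic gap left in~\cite{AHMW} for such nets in the Hamming cube remains open.

\end{document}
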